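\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A barrier proof of the continuity of $|Du|$]{A barrier proof of the continuity of $|Du|$ for a non-convex Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chang-Lara and Pimentel proved that $|Du|$ is continuous whenever $u$ is a viscosity solution of $\min(-\Delta u-r,|Du|-1)=0$. We give a short, elementary proof of their theorem, including the Lipschitz regularity of $u$. It consists in comparing the increments $u(y+te)-u(y)$ with two explicit barriers in $n+1$ variables. The argument also gives a logarithmic modulus of continuity for $|Du|$.
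\end{abstract}

\subjclass{35B65; 35B50; 35F21; 49L25.}
\keywords{Non-convex Hamilton-Jacobi equations; gradient constraints; barriers; modulus of continuity.}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq:main}
\min(-\Delta u-r,|Du|-1)=0\quad\text{in }\Omega,
\end{equation}
with $\Omega\subset\R^n$ an open set, $n\geq1$, and $r\geq0$ a constant. Using only barriers, we show that $u$ is locally Lipschitz and that $|Du|$ is continuous.

Both facts are due to Chang-Lara and Pimentel \cite{CP}, who derived \eqref{eq:main} from a two-player game. In that game a particle diffuses in the Brownian region $\{|Du|>1\}$ and travels at unit speed in the eikonal region $\{|Du|=1\}$. The continuity of $|Du|$ is what gives meaning to the condition $|Du|=1$ on the interface between them.

Equations that bound the gradient from above have been studied since the work of Evans \cite{Evans}. Here the bound is from below, so the Poisson equation is available only at large gradients. H\"older estimates for equations of this kind were obtained by Imbert and Silvestre \cite{IS16}; see \cite{Mooney,Phan} for extensions. For variational problems with a similar degeneracy, the continuity of $(|Du|-1)_+$ was proved by Santambrogio and Vespri \cite{SV} in the plane, and by Colombo and Figalli \cite{CF} in every dimension.

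The proof in \cite{CP} replaces $u$ by solutions of a regularized equation, for which $(\partial_eu-1)_+$ is sub-harmonic. This step relies on existence, uniqueness and boundary estimates for the Dirichlet problem. Following Wang \cite{Wang}, the proof then distinguishes two cases according to the measure of the set where $\partial_eu$ is large. One case is settled by the mean value inequality. The other requires a compactness argument and Savin's small perturbation theorem \cite{Savin}. A last step passes to the limit in the gradients.

The closest later work known to us is that of Ara\'ujo, Sobral and Teixeira \cite{AST}, on fully nonlinear equations that hold in $\{|Du|>\kappa\}$. They prove Lipschitz estimates by the method of Ishii and Lions \cite{IL}. For solutions such that $\{|Du|>\kappa\}$ is open, they obtain a modulus of continuity for $(|Du|-\kappa)_+$ from the differentiated equation, the weak Harnack inequality and an approximation argument.

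Throughout, $Du$ is the classical gradient, and bounds, suprema and oscillations of expressions involving $Du$ refer to the points where $u$ is differentiable. We prove the main theorem of \cite{CP} in the following quantitative form.

\begin{theorem}[Continuity of $|Du|$]\label{thm:main}
Let $u\in C(\Omega)$ be a viscosity solution of \eqref{eq:main}. Then $u$ is locally Lipschitz, and $|Du|$ extends uniquely to a continuous function on $\Omega$. Moreover, if $B_{2R}(x_0)\Subset\Omega$ and $0<\rho<R$, then
\begin{equation}\label{eq:modulus}
\osc_{B_\rho(x_0)}|Du|\leq C\Big(1+\frac1R\osc_{B_{2R}(x_0)}u\Big)\Big(\ln\frac R\rho\Big)^{-\frac1{n+2}},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

We keep from \cite{CP} the plan of controlling $(\partial_eu-1)_+$ through two alternatives, but ours are pointwise conditions on the increments of $u$. Suppose that $M=\sup\partial_eu>1$ in a ball, and consider the deficit
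\[
Mt-\big(u(y+te)-u(y)\big)\geq0,\qquad t\geq0.
\]
It vanishes on the hyperplane $\{t=0\}$, where its $t$-derivative is $M-\partial_eu$. If the deficit is small everywhere, a quadratic barrier bounds this derivative from above. If it is not small at some point, a Hopf barrier bounds the derivative from below. In both cases the oscillation of $(\partial_eu-1)_+$ drops. The test functions involved have slope close to $M$ in the direction $e$, so the degeneracy of the equation is never met. The quadratic barrier also gives the Lipschitz estimate.

The devices behind this argument are classical. Estimating derivatives by the maximum principle in one additional variable goes back to Kruzhkov \cite{Kruzhkov} and Brandt \cite{Brandt}, and our quadratic barrier is adapted from the account in \cite[Section 3.4]{GT}. That a doubling argument needs the equation only at the slopes of the barrier was exploited in \cite{IS13,AST}. In particular, Lemma \ref{lem:quad} is a one-directional relative of the Lipschitz estimates in \cite[Sections 3 and 4]{AST}. Lemma \ref{lem:hopf} follows Hopf's boundary point argument \cite{Hopf}. Our contribution is to combine these devices into a proof of Theorem \ref{thm:main} that neither regularizes nor differentiates the equation, and uses no compactness argument, Harnack inequality, small perturbation theorem or theorem on sums. Beyond calculus, it relies only on the Poisson integral in a ball and on Rademacher's theorem.

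Section \ref{sec:pre} fixes the definitions and proves a comparison principle for increments. The Lipschitz estimate is obtained in Section \ref{sec:lip}, and Theorem \ref{thm:main} in Section \ref{sec:cont}.

\section{Preliminaries}\label{sec:pre}

We begin with an example and the invariances of the equation. We then recall the notion of solution and derive the comparison principle used in the rest of the note.

\subsection{An example}\label{sec:example}

The function $u(x)=-|x_n|-rx_n^2/2$ solves \eqref{eq:main} in $\R^n$; compare \cite[Example 3]{CP}. Indeed, it is a classical solution away from $\{x_n=0\}$. On this hyperplane no smooth function touches it from below, and those touching it from above have gradient of norm at most one. Thus $Du$ may jump, although $|Du|=1+r|x_n|$ extends continuously.

\subsection{Scaling}

If $u$ solves \eqref{eq:main}, $Q$ is an orthogonal matrix and $\rho>0$, then
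\[
x\mapsto\rho^{-1}u(x_0+\rho Qx)
\]
solves \eqref{eq:main} with $\rho r$ in place of $r$. This transformation preserves Lipschitz constants. None of our constants depends on $r$, so we may normalize centers, radii and directions freely.

\subsection{Viscosity solutions}

For \eqref{eq:main}, the usual definition \cite{CIL} reads as follows.

\begin{definition}[Viscosity solution]\label{def:visc}
A function $u\in C(\Omega)$ is a \emph{solution} if the following hold for every $x\in\Omega$ and every $\varphi$ of class $C^\infty$ near $x$.
\begin{enumerate}
\item[(i)] If $u-\varphi$ has a local minimum at $x$, then $\Delta\varphi(x)\leq-r$ and $|D\varphi(x)|\geq1$.
\item[(ii)] If $u-\varphi$ has a local maximum at $x$ and $|D\varphi(x)|>1$, then $\Delta\varphi(x)\geq-r$.
\end{enumerate}
\end{definition}

We record two standard consequences of (i). Let $u_\varepsilon$ denote the convolution of $u$ with a smooth non-negative kernel of integral one supported in $B_\varepsilon$.

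\begin{property}\label{prop:super}
Let $u$ be a solution. Then
\begin{enumerate}
\item[(a)] $\Delta u_\varepsilon(x)\leq-r$ whenever $B_\varepsilon(x)\Subset\Omega$;
\item[(b)] $|Du|\geq1$ at every point where $u$ is differentiable.
\end{enumerate}
\end{property}

\begin{proof}
(a) Let $v=u+r|x|^2/(2n)$, and let $h$ be the harmonic function in a ball $B\Subset\Omega$ with $h=v$ on $\partial B$. By (i), the function $v-h-\tau|x|^2$ has no local minimum in $B$ when $\tau>0$. Letting $\tau\to0$ gives $v\geq h$ in $B$. Hence the value of $v$ at the center of $B$ is at least its average over $\partial B$. This inequality passes to $v_\varepsilon$, so $\Delta u_\varepsilon+r=\Delta v_\varepsilon\leq0$.

(b) Take the point to be the origin, and let $p=Du(0)$ and $\tau>0$. For small $\rho$, the function $u(x)-p\cdot x+\tau|x|^2/\rho$ is larger on $\partial B_\rho$ than at $0$, so it has a local minimum in $B_\rho$. Then (i) gives $|p|+2\tau\geq1$, and $\tau$ is arbitrary.
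\end{proof}

\subsection{Comparison for increments}

Set $N=n+1$, and write the points of $\R^N$ as $X=(x',a,b)$ with $x'\in\R^{n-1}$ and $a,b\in\R$. Balls in $\R^N$ are denoted by $\cB$, and the Laplacian of a function of $X$ is taken in all $N$ variables. Define
\[
t=a-b,\qquad U(X)=u(x',a)-u(x',b).
\]
Thus $U(X)=u(y+te_n)-u(y)$ with $y=(x',b)$. Note that $U=0$ on $\{t=0\}$. If $X\in\cB_R$, then $(x',a),(x',b)\in B_R$ and $|t|<\sqrt2R$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u$ be a solution, and let $\cO\subset\R^N$ be a bounded open set such that $(x',a),(x',b)\in\Omega$ for all $X\in\overline\cO$. Suppose that $\Psi\in C^\infty(\cO)\cap C(\overline\cO)$ satisfies
\[
\Delta\Psi<0\quad\text{and}\quad|\partial_a\Psi|>1\quad\text{in }\cO.
\]
If $U\leq\Psi$ on $\partial\cO$, then $U\leq\Psi$ in $\cO$.
\end{lemma}

\begin{proof}
Since $u_\varepsilon\to u$ locally uniformly, it suffices to show that, for small $\varepsilon$,
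\[
u(x',a)-u_\varepsilon(x',b)-\Psi(x',a,b)
\]
has no local maximum in $\cO$. Suppose it has one at $\bar X=(\bar x',\bar a,\bar b)$.

First freeze $b=\bar b$. The function $\varphi(x',a)=u_\varepsilon(x',\bar b)+\Psi(x',a,\bar b)$ is smooth, and $u-\varphi$ has a local maximum at $(\bar x',\bar a)$. At that point $|D\varphi|\geq|\partial_a\Psi(\bar X)|>1$, so Definition \ref{def:visc}(ii) gives
\[
\Delta_{x'}u_\varepsilon(\bar x',\bar b)+(\Delta_{x'}+\partial_a^2)\Psi(\bar X)\geq-r.
\]
Next freeze $(x',a)=(\bar x',\bar a)$. The second derivative test in $b$ gives
\[
\partial_n^2u_\varepsilon(\bar x',\bar b)+\partial_b^2\Psi(\bar X)\geq0.
\]
Adding these inequalities and using Property \ref{prop:super}(a), we find $\Delta\Psi(\bar X)\geq0$, a contradiction.
\end{proof}

\section{Interior Regularity}\label{sec:reg}

We apply Lemma \ref{lem:comp} twice, once in each of the next two subsections.

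\subsection{Lipschitz regularity}\label{sec:lip}

The first barrier turns an additive error in a bound for the increments into an error in the slope. Fix $C_0=6N$.

\begin{lemma}[Quadratic barrier]\label{lem:quad}
Let $u$ be a solution, $B_1(x)\Subset\Omega$ and $e\in\partial B_1$. Let $\delta>0$ and $k\in\R$ satisfy either $k\geq1$ or $k+C_0\delta\leq-1$. If
\[
u(y+te)-u(y)\leq kt+\delta\quad\text{whenever }t\geq0\text{ and }y,\,y+te\in\overline{B_1(x)},
\]
then
\[
u(x+te)-u(x)\leq(k+C_0\delta)t\quad\text{for }0<t<1.
\]
\end{lemma}

\begin{proof}
Assume $x=0$ and $e=e_n$. In $\cO=\cB_1\cap\{t>0\}$ consider
\[
\Psi=kt+\delta\big(|X|^2+Nt(5-t)\big).
\]
On the flat part of $\partial\cO$ we have $U=0\leq\Psi$, and on the curved part $U\leq kt+\delta\leq\Psi$. As $\Delta(t^2)=4$, we have $\Delta\Psi=-2N\delta<0$. Finally, since $|a|<1$, $0<t<2$ and $N\geq2$,
\[
\partial_a\Psi=k+\delta(2a+5N-2Nt)\in(k,k+C_0\delta),
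\]
and this interval does not meet $[-1,1]$. By Lemma \ref{lem:comp}, $U\leq\Psi$ in $\cO$. At $X=(0,t,0)$ this gives $u(te_n)-u(0)\leq(k+5N\delta)t$.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $u$ be a solution and $B_{2R}(x_0)\Subset\Omega$. Then $u$ is Lipschitz in $B_R(x_0)$ with constant
\[
K=1+\frac{C_0}R\osc_{B_{2R}(x_0)}u.
\]
\end{theorem}

\begin{proof}
Assume $x_0=0$ and $R=1$. Lemma \ref{lem:quad} applies at every $x\in B_1$ and in every direction, with $k=1$ and any $\delta>\osc_{B_2}u$. Hence $|u(y)-u(x)|\leq K|y-x|$ for $x,y\in B_1$ with $|y-x|<1$. For the remaining pairs, pass through the midpoint.
\end{proof}

By Rademacher's theorem, $u$ is therefore differentiable almost everywhere, and $Du$ is its weak gradient. In particular, if $\partial_eu\leq M$ in a ball, then mollification shows that $u(y+te)-u(y)\leq Mt$ whenever $t\geq0$ and $y$, $y+te$ lie in that ball.

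\subsection{Continuity of $|Du|$}\label{sec:cont}

The second barrier shows that a single increment which falls short of the maximal slope lowers $\partial_eu$ in a whole ball.

\begin{lemma}[Hopf barrier]\label{lem:hopf}
Let $u$ be a $K$-Lipschitz solution in $B_9$, $e\in\partial B_1$ and $\delta>0$. Suppose that $\partial_eu\leq M$ in $B_9$, where $1+\delta\leq M\leq K$, and that
\begin{equation}\label{eq:short}
u(y+t_0e)-u(y)\leq Mt_0-\delta\quad\text{for some }t_0>0\text{ and }y\text{ with }y,\,y+t_0e\in B_2.
\end{equation}
Then
\[
\partial_eu\leq M-c_0\,\delta\,(\delta/K)^{n+2}\quad\text{in }B_1,
\]
where $c_0\in(0,1)$ depends only on $n$.
\end{lemma}

\begin{proof}
Assume $e=e_n$ and let $P=(y',y_n+t_0,y_n)$. Then $|P|<2\sqrt2$, so $\cB_6(P)\Subset\cB_9$. In $\cB_9$ the function $Mt-U$ is $4K$-Lipschitz, and it is non-negative where $t\geq0$. Its value at $P$ is at least $\delta$. Therefore
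\begin{equation}\label{eq:ball}
Mt-U\geq\delta/2\quad\text{in }\overline{\cB_\sigma(P)},\qquad\text{where }\sigma=\frac{\delta}{8K}<1.
\end{equation}
Write $d=|X-P|$ and set
\[
\cO=\{t>0,\ \sigma<d<6\},\qquad\psi=t\,(d^{-N}-6^{-N}).
\]
Since $\Delta(d^{-N})=2Nd^{-N-2}$ and $Dt\cdot(X-P)=t-t_0$, we have
\[
\Delta\psi=2Nt\,d^{-N-2}-2N(t-t_0)\,d^{-N-2}=2Nt_0\,d^{-N-2}>0.
\]
In $\overline\cO$ we have $0\leq t<13$, so both $\psi$ and $|\partial_a\psi|$ are at most $14N\sigma^{-N-1}$. Let
\[
\Psi=Mt-\eta\psi,\qquad\eta=\frac{\delta\sigma^{N+1}}{28N},
\]
so that $\eta\psi$ and $\eta|\partial_a\psi|$ are at most $\delta/2$. Then $\Delta\Psi<0$ and $\partial_a\Psi\geq M-\delta/2>1$ in $\cO$. On $\partial\cO\cap\{d=\sigma\}$ we have $U\leq Mt-\delta/2\leq\Psi$ by \eqref{eq:ball}. On the rest of $\partial\cO$ we have $\psi=0$, so $U\leq Mt=\Psi$. By Lemma \ref{lem:comp}, $U\leq\Psi$ in $\cO$.

Let $x\in B_1$. At the point $(x',x_n,x_n)$ we have $d<3\sqrt2<5$. We also have $d>\sigma$ there, by \eqref{eq:ball}, because $Mt-U$ vanishes at that point. Hence, for small $t>0$, the point $(x',x_n+t,x_n)$ belongs to $\cO\cap\{d<5\}$, and
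\[
u(x+te_n)-u(x)\leq\big(M-\eta(5^{-N}-6^{-N})\big)t.
\]
The lemma follows, as $\eta$ is a dimensional multiple of $\delta(\delta/K)^{n+2}$.
\end{proof}

When \eqref{eq:short} fails, Lemma \ref{lem:quad} can be used in the direction $-e$. This gives the following decay.

\begin{corollary}[Decay of oscillation]\label{cor:osc}
Let $u$ be a $K$-Lipschitz solution in $B_9$ and $e\in\partial B_1$. Set $w_e=(\partial_eu-1)_+$ and $\omega=\osc_{B_9}w_e$. Then
\[
\osc_{B_1}w_e\leq\omega\big(1-c\,(\omega/K)^{n+2}\big),
\]
where $c\in(0,1/2)$ depends only on $n$.
\end{corollary}

\begin{proof}
We may assume $\omega>0$. Let $M=\sup_{B_9}\partial_eu\leq K$ and $\delta=\omega/(2C_0)$. Then
\[
\sup_{B_9}w_e=M-1,\qquad\inf_{B_9}w_e=M-1-\omega\geq0.
\]
In particular $M\geq1+\omega\geq1+\delta$.

If \eqref{eq:short} holds, Lemma \ref{lem:hopf} gives $\partial_eu\leq M-\gamma$ in $B_1$, where $\gamma=c_0\delta(\delta/K)^{n+2}\leq M-1$. Hence $w_e\leq M-1-\gamma$ in $B_1$, and $\osc_{B_1}w_e\leq\omega-\gamma$.

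If \eqref{eq:short} fails, then, exchanging the two endpoints,
\[
u(z-te)-u(z)\leq-Mt+\delta\quad\text{whenever }t\geq0\text{ and }z,\,z-te\in B_2.
\]
Since $-M+C_0\delta=-M+\omega/2\leq-1$, Lemma \ref{lem:quad} applies at every $x\in B_1$, with direction $-e$ and $k=-M$. It gives $\partial_eu\geq M-\omega/2$ in $B_1$, so $\osc_{B_1}w_e\leq\omega/2$.

As $\omega\leq K$, the claim holds in both cases with $c=c_0(2C_0)^{-n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_{2R}(x_0)\Subset\Omega$, and let $K$ be the Lipschitz constant given by Theorem \ref{thm:lip}. Fix $e\in\partial B_1$ and set
\[
\omega_j=\frac1K\osc_{B_{9^{-j}R}(x_0)}w_e\in[0,1],\qquad j\geq0.
\]
By Corollary \ref{cor:osc} and scaling, $\omega_{j+1}\leq\omega_j(1-c\,\omega_j^{n+2})$. If $\omega_{j+1}>0$, it follows that
\[
\omega_{j+1}^{-(n+2)}\geq\omega_j^{-(n+2)}\big(1+c\,\omega_j^{n+2}\big)=\omega_j^{-(n+2)}+c.
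\]
Hence $\omega_j\leq(1+cj)^{-1/(n+2)}$ for every $j$. Given $\rho\in(0,R)$, choose $j$ with $9^{-j-1}R<\rho\leq9^{-j}R$. Then $1+cj\geq c\ln(R/\rho)/\ln9$, and so
\begin{equation}\label{eq:we}
\osc_{B_\rho(x_0)}w_e\leq CK\Big(\ln\frac R\rho\Big)^{-\frac1{n+2}},
\end{equation}
with $C$ depending only on $n$.

By Property \ref{prop:super}(b), at every point of differentiability
\[
|Du|=1+\sup_{e\in\partial B_1}w_e.
\]
Since \eqref{eq:we} is uniform in $e$, we obtain \eqref{eq:modulus}. Thus $|Du|$ is defined on a dense subset of $\Omega$, and its oscillation over $B_\rho(x_0)$ tends to zero with $\rho$ for every $x_0\in\Omega$. It therefore has a unique continuous extension to $\Omega$.
\end{proof}

\begin{remark}
The constraint $|Du|\geq1$ entered only in the last paragraph. If the requirement $|D\varphi(x)|\geq1$ is removed from Definition \ref{def:visc}(i), the same proof gives Theorem \ref{thm:main} with $(|Du|-1)_+$ in place of $|Du|$. We do not claim that the modulus in \eqref{eq:modulus} is optimal.
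\end{remark}

\end{document}
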